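\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\db}{\bar\partial}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Kos}{Kos}

\title[Analytic multifunctions as spectra]{Analytic multifunctions of several variables as spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\l odkowski proved that the spectrum of a holomorphic family of operators is an analytic multifunction, and that every bounded analytic multifunction on a bounded plane domain arises in this way. We settle the converse problem for $n\geq2$ parameters. Every bounded analytic multifunction with values in $\C$, on a bounded pseudoconvex open subset of $\C^n$, is the spectrum of a holomorphic family of Hilbert space operators. For Taylor spectra of commuting $k$-tuples with $k\geq2$, the converse fails even locally.

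We also show that every finite analytic cover is locally the Taylor spectrum of commuting Hilbert space operators which satisfy its equations. For matrices this is impossible in general, because small Cohen--Macaulay modules need not exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All vector spaces in this paper are complex.

\subsection{Motivation}

The eigenvalues of a holomorphic family of matrices sweep out a hypersurface, and companion matrices show that every hypersurface which is finite over the parameter space occurs. For operators on a Banach space the spectrum may be any non-empty compact set. The place of hypersurfaces is then taken by the \emph{analytic multifunctions} of Oka \cite{Oka}.

Let $D\subset\C^n$ be open. A \emph{multifunction} $K$ on $D$ with values in $\C^k$ assigns to each $z\in D$ a non-empty compact set $K(z)\subset\C^k$, in such a way that the graph
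\[
\Gamma=\{(z,w)\in D\times\C^k\mid w\in K(z)\}
\]
is proper over $D$. It is \emph{analytic} if $\Gamma$ satisfies the local maximum principle recalled in \S\,\ref{ss:amf}. If $k=1$ and $D$ is pseudoconvex, this means that the complement of $\Gamma$ in $D\times\C$ is pseudoconvex. The link with spectral theory was established in the following steps.

\begin{itemize}
\item Vesentini proved that the spectral radius of a holomorphic family is subharmonic \cite{Ves}.
\item S\l odkowski proved that the spectrum of a holomorphic family over a plane domain is an analytic multifunction \cite{Slo81}; see also Aupetit \cite{Aup}.
\item In the same paper, S\l odkowski proved the converse for $n=k=1$: a bounded analytic multifunction on a bounded plane domain is the spectrum of a holomorphic family of Hilbert space operators.
\item S\l odkowski later extended the direct theorem to all $n$ and $k$, for the Taylor spectrum $\sigma(T(z))$ of a holomorphic family of commuting $k$-tuples \cite{Slo86}; see also Klimek \cite{Kli}.
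\end{itemize}

This leaves the converse in several variables, which to our knowledge has remained open.

\begin{problem}\label{prob}
Let $n\geq2$ and $k\geq1$. Is every analytic multifunction of $n$ variables with values in $\C^k$, at least locally, the Taylor spectrum of a holomorphic family of commuting $k$-tuples of operators?
\end{problem}

The problem contains a question about depth. A holomorphic commuting family is a module over the functions of $(z,w)$ which is topologically free over the functions of $z$. Thus one must construct a module of depth $n$ supported on $\Gamma$. Suppose, for example, that $\Gamma$ is a finite analytic cover of $D$. Then a family of commuting \emph{matrices} satisfying the equations of $\Gamma$ gives a finitely generated maximal Cohen--Macaulay module. Such modules need not exist on three-dimensional cones, by the recent counterexamples to Hochster's small Cohen--Macaulay conjecture; see \cite{OAI} and the survey \cite{Ang}.

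\subsection{Main results}

We show that the answer to Problem~\ref{prob} is positive if $k=1$ and negative if $k\geq2$. The positive answer is global.

\begin{theorem}\label{thm:scalar}
Let $D\subset\C^n$ be a bounded pseudoconvex open set, and let $K$ be a bounded multifunction on $D$ with values in $\C$. Then $K$ is analytic if and only if there is a holomorphic map $T\colon D\to\LL(\ell^2)$ with $\sigma(T(z))=K(z)$ for all $z\in D$.
\end{theorem}

We deduce this from the next statement, by which every bounded pseudoconvex open set is a resolvent set. No regularity of the boundary is assumed.

\begin{theorem}\label{thm:resolvent}
Let $\Omega\subset\DD^n\times\DD$ be a pseudoconvex open set. There is a holomorphic map $T\colon\DD^n\to\LL(\ell^2)$ such that
\[
\sigma(T(z))=\{w\in\C\mid |w|\leq2,\ (z,w)\notin\Omega\}\qquad(z\in\DD^n).
\]
\end{theorem}

We next consider tuples. For finite covers, the Cohen--Macaulay obstruction disappears in infinite dimension.

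\begin{theorem}\label{thm:finite}
Let $K$ be a multifunction on $D\subset\C^n$ with values in $\C^k$, whose graph $\Gamma$ is an analytic set of pure dimension $n$. Near every point of $D$ there is a holomorphic family of commuting $k$-tuples $T(z)$ on $\ell^2$ such that $\sigma(T(z))=K(z)$, and such that $g(z,T(z))=0$ for every $g\in\OO(D)[w_1,\dots,w_k]$ vanishing on $\Gamma$.
\end{theorem}

Finally, the converse fails for general multifunctions, even when the graph is a union of pieces of complex affine $n$-planes.

\begin{theorem}\label{thm:counter}
For all $n\geq2$ and $k\geq2$, there is a bounded analytic multifunction $K$ on $\DD^n$ with values in $\C^k$ such that
\begin{enumerate}[label=(\roman*)]
\item every point of the graph of $K$ lies on a local complex affine selection of $K$;
\item on no neighbourhood of $0$ is $K$ the Taylor spectrum of a holomorphic family of commuting operators on a Banach space.
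\end{enumerate}
\end{theorem}

The one-parameter case $n=1<k$ lies outside Problem~\ref{prob}, and we treat it only for finite covers.

\subsection{Strategy and organization}

The positive results rest on one criterion, Theorem~\ref{thm:criterion}. It says that it suffices to find a Banach differential graded algebra $C$ which is supported on $\Gamma$ and has depth $n$. Such an algebra may have cohomology in positive degrees. We remove this cohomology by attaching free $C$-modules along maps of small norm, which does not affect the depth. This gives operators on a Banach bundle, and a renorming replaces that bundle by a Hilbert bundle.

For Theorem~\ref{thm:resolvent}, the algebra $C$ is the Dolbeault algebra of a polydisc modulo, in the derived sense, an ideal of forms supported in $\overline\Omega$. Its depth is controlled by H\"ormander's estimate. For Theorem~\ref{thm:finite}, it is the Dolbeault algebra of a resolution of $\Gamma$. The obstruction behind Theorem~\ref{thm:counter} is that spectral idempotents obey Hartogs' extension theorem, whereas decompositions of an analytic multifunction need not extend.

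Several ideas in the criterion have precedents. Repeatedly adjoining solutions to a module is Hochster's method of modifications \cite{Hoc}, and algebras with cohomology in non-negative degrees are treated geometrically by To\"en \cite{Toe}. Roberts observed that the Grauert--Riemenschneider theorem makes a resolution into a Cohen--Macaulay complex \cite{Rob}. The renorming is a form of the Rota model for sequences of non-commuting operators \cite{Pop}.

Section~\ref{sec:prelim} contains the preliminaries and Section~\ref{sec:criterion} the criterion. Theorems~\ref{thm:scalar} and~\ref{thm:resolvent} are proved in Section~\ref{sec:scalar}, Theorem~\ref{thm:finite} in Section~\ref{sec:finite}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\subsection*{Conventions}
We write $\DD$ for the open unit disc and $\LL(X)$ for the algebra of bounded operators on $X$. Holomorphy of operator-valued maps refers to the operator norm. Open sets need not be connected. Differentials have degree $1$, tensor products follow the Koszul sign rule, and $[a,b]=ab+ba$ for operators $a,b$ of odd degree. Direct sums of Banach spaces carry the sum norm, and $\hot$ is the projective tensor product.

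\section{Preliminaries}\label{sec:prelim}

\subsection{Koszul complexes}

Let $(M,d)$ be a complex with commuting chain endomorphisms $a=(a_1,\dots,a_r)$. Its Koszul complex is
\[
\Kos(a;M)=\Lambda[\theta_1,\dots,\theta_r]\otimes M,\qquad\deg\theta_j=-1,
\]
with differential $d+\kappa$, where $\kappa=\sum_ja_j\,\partial/\partial\theta_j$. If $M$ is a graded-commutative dg algebra and the $a_j$ are cocycles of degree zero, then $\Kos(a;M)$ is again a dg algebra. An operator $s$ of degree $-1$ on $M$ acts on $\Kos(a;M)$, and
\begin{equation}\label{eq:nilp}
[d+\kappa,s]=[d,s]+[\kappa,s].
\end{equation}
The operator $[\kappa,s]$ is nilpotent, since it lowers the number of $\theta$'s.

\begin{lemma}\label{lem:homotopy}
Let $h$ be an operator of degree $-1$ on a complex $(M,d)$, and put $u=[d,h]$.
\begin{enumerate}[label=(\roman*)]
\item If $u$ is invertible in negative degrees, then $[d,u^{-1}h]=1$ in negative degrees.
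\item If $u$ is invertible in positive degrees, then $[d,hu^{-1}]=1$ in positive degrees.
\item If $u$ is invertible in all degrees, then $u^{-1}h$ is a contracting homotopy.
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, the new operator is extended by zero in the degrees where it is undefined.
\end{lemma}

\begin{proof}
The operator $u$ commutes with $d$. Hence so does $u^{-1}$, between any two consecutive degrees in which it exists. The three brackets therefore equal $u^{-1}u$ or $uu^{-1}$.
\end{proof}

We shall also need Koszul cocycles with small support. Let $\mathcal E$ be the dg algebra of smooth $(0,\bullet)$-forms on $\C^N$, with coordinates $x_1,\dots,x_N$.

\begin{lemma}\label{lem:cutoff}
Let $W$ be a neighbourhood of $p\in\C^N$. In $\Kos(x-p;\mathcal E)$, the unit is cohomologous to a cocycle $\tau$ with compact support in $W$.
\end{lemma}

\begin{proof}
Let $\chi_j(x_j)$ be a smooth function with small support which equals $1$ near $p_j$. Put
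\begin{equation}\label{eq:tau}
\gamma_j=\frac{1-\chi_j}{x_j-p_j}\,\theta_j,\qquad
\tau_j=1-(\db+\kappa)\gamma_j=\chi_j+\frac{\db\chi_j\wedge\theta_j}{x_j-p_j}.
\end{equation}
Take $\tau=\tau_1\cdots\tau_N$. Then $1-\tau$ is the coboundary of $\sum_j\tau_1\cdots\tau_{j-1}\gamma_j$.
\end{proof}

\subsection{Analytic multifunctions and the Taylor spectrum}\label{ss:amf}

A locally closed set $\Sigma\subset\C^N$ has the \emph{local maximum property} if the following holds: for every non-empty compact $F\subset\Sigma$ and every function $g$ holomorphic near $F$, the maximum of $|g|$ on $F$ is attained on the boundary of $F$ relative to $\Sigma$.

A multifunction on $D\subset\C^n$ with graph $\Gamma\subset\C^{n+k}$ is \emph{analytic} if $\Gamma\cap L$ has the local maximum property for every complex affine subspace $L$ of codimension $n-1$. We refer to \cite{Slo86,Slo86b} for equivalent formulations. For $k=1$, the condition says that $(D\times\C)\setminus\Gamma$ is locally pseudoconvex in $D\times\C$ \cite{Slo86b}. If $D$ is pseudoconvex, then $(D\times\C)\setminus\Gamma$ is pseudoconvex by \cite{DG}.

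Let $T=(T_1,\dots,T_k)$ be commuting operators on a Banach space $X$. The \emph{Taylor spectrum} $\sigma(T)$ is the set of $\mu\in\C^k$ for which $\Kos(T-\mu;X)$ is not exact \cite{Tay}. It is compact, and it is non-empty if $X\neq0$. Its coordinate projections are the spectra of the corresponding subtuples, and the spectrum of a direct sum of two tuples is the union of their spectra.

We use the following two known theorems.

\begin{theorem}[S\l odkowski \cite{Slo86}]\label{thm:slod}
If $T(z)$, $z\in D$, is a holomorphic family of commuting $k$-tuples on a non-zero Banach space, then $z\mapsto\sigma(T(z))$ is an analytic multifunction.
\end{theorem}

\begin{theorem}[Kuiper \cite{Kui}, Bungart \cite{Bun}]\label{thm:bungart}
On a Stein manifold, every holomorphic vector bundle whose fibre is a separable infinite-dimensional Hilbert space is holomorphically trivial.
\end{theorem}

Let $P$ be a holomorphic family of non-zero idempotents on a separable Hilbert space, parametrized by a pseudoconvex open set. The ranges of $P$ form a holomorphic bundle. By Theorem~\ref{thm:bungart}, its Hilbert tensor product with $\ell^2$ is trivial.

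\subsection{Invariant Hilbert subspaces}

\begin{lemma}\label{lem:hilbert}
Let $X$ be a Banach space and $x_0\in X$. Let $F_\nu\colon U_\nu\to\LL(X)$ be countably many holomorphic maps on open subsets of complex Euclidean spaces. There is a separable Hilbert space $H$, continuously embedded in $X$ and containing $x_0$, which is invariant under all values of the $F_\nu$, and such that each $F_\nu\colon U_\nu\to\LL(H)$ is holomorphic.
\end{lemma}

\begin{proof}
Cover each $U_\nu$ by countably many polydiscs, with centres $c$ and radii $r$, whose doubles are relatively compact in $U_\nu$. On each of them write
\[
F_\nu(x)=\sum_\alpha a_\alpha\bigl((x-c)/r\bigr)^\alpha,\qquad\|a_\alpha\|=O(2^{-|\alpha|}).
\]
Multiply the $a_\alpha$ by a small positive constant depending only on the polydisc. Taking all polydiscs together, we can arrange that the resulting sequence $b_1,b_2,\dots$ satisfies $\sum_i\|b_i\|^2<1$.

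Let $\mathcal F$ be the Hilbert space with orthonormal basis the finite words $i_1\cdots i_m$, $m\geq0$. The map $\mathcal F\to X$ sending such a word to $b_{i_1}\cdots b_{i_m}x_0$ is bounded, by the Cauchy--Schwarz inequality. Let $H$ be its image, with the quotient norm. The operator $b_i$ lifts to the isometry of $\mathcal F$ which prefixes the letter $i$. Hence it preserves $H$ and has norm at most $1$ there. For each polydisc the $a_\alpha$ are therefore uniformly bounded in $\LL(H)$, and the series converges locally uniformly in $\LL(H)$.
\end{proof}

\section{A realization criterion}\label{sec:criterion}

In this section we construct commuting operators from a dg algebra with the right support and depth.

\subsection{Setup}

By a \emph{Banach dg algebra} we mean a unital graded-commutative dg algebra $C=\bigoplus_iC^i$ with finitely many non-zero terms, each a Banach space, whose product and differential are bounded. We rescale the norm so that $\|ab\|\leq\|a\|\|b\|$.

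Suppose that cocycles $z_1,\dots,z_n,w_1,\dots,w_k\in C^0$ are given. For a dg $C$-module $M$ and a point $p=(\lambda,\mu)\in\C^n\times\C^k$, put
\[
\Kos_\lambda(M)=\Kos(z-\lambda;M),\qquad\Kos_p(M)=\Kos(z-\lambda,w-\mu;M).
\]
The graded space $\Kos_\lambda(M)$ does not depend on $\lambda$. We denote its differential by $d_\lambda$.

Let $K$ be a multifunction on $D$ with graph $\Gamma$. We call $(C,z,w)$ a \emph{model} of $K$ if the following conditions hold.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} There is a bounded holomorphic family $(h_\lambda)_{\lambda\in D}$ of operators of degree $-1$ on $\Kos_\lambda(C)$ such that $[d_\lambda,h_\lambda]=1$ in negative degrees.
\item\label{M2} For $p\in(D\times\C^k)\setminus\Gamma$, the unit of $\Kos_p(C)$ is a coboundary.
\item\label{M3} For $p\in\Gamma$, there is a bounded unital homomorphism of dg algebras $C\to\C$ sending $(z,w)$ to $p$.
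\end{enumerate}

\begin{theorem}\label{thm:criterion}
Let $D$ be pseudoconvex and let $(C,z,w)$ be a model of $K$. Then there is a holomorphic family $T(\lambda)$, $\lambda\in D$, of commuting $k$-tuples on $\ell^2$ with $\sigma(T(\lambda))=K(\lambda)$.

Moreover, $g(T(\lambda))=0$ for every polynomial $g$ such that $g(w)$ is a coboundary in $\Kos_\lambda(C)$.
\end{theorem}

\subsection{Removing the positive cohomology}

\begin{lemma}\label{lem:cells}
Let $C$ be a Banach dg algebra and let $\varepsilon>0$. There exist a complex $V$ of Banach spaces in degrees $\geq0$, a non-zero vector $v_0\in V^0$, and a bounded differential $d$ making $B=C\hot V$ a dg $C$-module, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $d=d_\otimes+\varepsilon\rho$, where $d_\otimes$ is the tensor product differential and $\|\rho\|\leq1$.
\item The element $1\otimes v_0$ is a cocycle.
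\item There is a bounded operator $s$ of degree $-1$ on $B$ with $[d,s]=1$ in positive degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct complexes $V_m$, dg modules $B_m=C\hot V_m$, and chain maps $i_m\colon V_m\to V_{m+1}$ of norm at most $1$ such that $j_m=1\otimes i_m\colon B_m\to B_{m+1}$ is a chain map. Start with $V_0=\C v_0$, where $\|v_0\|=1$, and with $B_0=C$.

Given $B_m$, let $V_{m+1}$ be the direct sum of $\C v_0$ and a copy of $\bigoplus_{q\geq1}B_m^q$. The copy $\langle b\rangle$ of $b\in B_m^q$ has degree $q-1$, and we set
\[
\|\langle b\rangle\|=\|b\|+\|db\|,\qquad d_V\langle b\rangle=-\langle db\rangle,\qquad d_Vv_0=0.
\]
Thus $\|d_V\|\leq1$. Define $i_mv_0=v_0$ and, if $m\geq1$, $i_m\langle b\rangle=\langle j_{m-1}b\rangle$. This is a chain map of norm at most $1$, because $j_{m-1}$ is. Define $d$ on $B_{m+1}$ by the Leibniz rule and the formulas
\begin{equation}\label{eq:cell}
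d(1\otimes v_0)=0,\qquad d(1\otimes\langle b\rangle)=\varepsilon j_mb-1\otimes\langle db\rangle.
\end{equation}
For $b\in B_{m-1}$ of positive degree we have
\[
j_md(1\otimes\langle b\rangle)=\varepsilon j_mj_{m-1}b-1\otimes\langle dj_{m-1}b\rangle=dj_m(1\otimes\langle b\rangle).
\]
Hence $j_m$ commutes with $d$. Applying $d$ to \eqref{eq:cell} now gives $\varepsilon j_mdb-\varepsilon j_mdb=0$, so $d^2=0$.

We have $d=d_\otimes+\varepsilon\rho$, where $\rho(c\otimes v_0)=0$ and $\rho(c\otimes\langle b\rangle)=(-1)^{\deg c}\,c\cdot j_mb$. Therefore $\|\rho\|\leq1$ and $\|d\|\leq\|d_C\|+1+\varepsilon$, independently of $m$. The maps
\[
s_m\colon B_m^q\to B_{m+1}^{q-1},\qquad s_mb=\varepsilon^{-1}\,1\otimes\langle b\rangle\qquad(q\geq1)
\]
are thus uniformly bounded. They satisfy $s_{m+1}j_m=j_{m+1}s_m$ and $ds_m+s_md=j_m$.

Let $V$ and $B$ be the direct limits of the $V_m$ and the $B_m$, taken degreewise in the category of Banach spaces and maps of norm at most $1$. The functor $C\hot(-)$ is a left adjoint, so $B=C\hot V$. Since $\C v_0$ splits off compatibly from all $V_m$, its image in $V$ is non-zero. The operators $d_V$, $\rho$, $d$ and $s_m$ pass to the limit, and we extend $s$ by zero in degrees $\leq0$.
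\end{proof}

\subsection{From modules to operators}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose $\varepsilon>0$ with $4\varepsilon\sup_\lambda\|h_\lambda\|\leq1$, and let $B=C\hot V$ be given by Lemma~\ref{lem:cells}.

\medskip
\noindent\textit{Step 1: The complex $\Kos_\lambda(B)$ is split exact outside degree zero.}
We have $\Kos_\lambda(B)=\Kos_\lambda(C)\hot V$, and $h_\lambda\otimes1$ anticommutes with $1\otimes d_V$. Since $V$ lies in non-negative degrees, \ref{M1} gives
\[
[d_\lambda,h_\lambda\otimes1]=1+\varepsilon[\rho,h_\lambda\otimes1]
\]
in negative degrees. The last term has norm at most $1/2$, so this operator is invertible.

An element of $\Kos_\lambda(B)$ of positive degree has all its coefficients in positive degrees of $B$. By \eqref{eq:nilp}, the operator $[d_\lambda,s]$ is therefore unipotent in positive degrees. Lemma~\ref{lem:homotopy} now gives holomorphic families $h^-_\lambda$ and $h^+_\lambda$ such that $[d_\lambda,h^-_\lambda]=1$ in negative degrees and $[d_\lambda,h^+_\lambda]=1$ in positive degrees.

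\medskip
\noindent\textit{Step 2: A Banach bundle with commuting endomorphisms.}
Let $X$ be the degree zero part of $\Kos_\lambda(B)$, and put $x_0=1\otimes v_0\in X$. On $X$, the operator $d_\lambda h^-_\lambda$ is a projection onto the coboundaries, and $1-h^+_\lambda d_\lambda$ is a projection onto the cocycles. Hence
\[
P(\lambda)=(1-d_\lambda h^-_\lambda)(1-h^+_\lambda d_\lambda)
\]
is a holomorphic family of idempotents. Its range $E_\lambda$ maps isomorphically onto $H^0(\Kos_\lambda(B))$, and $P(\lambda)$ preserves the class of every cocycle. Put
\[
T_j(\lambda)=P(\lambda)w_jP(\lambda).
\]
On $E_\lambda$ these operators are the multiplications by the $w_j$ on cohomology. So they commute, and $g(T(\lambda))=0$ on $E_\lambda$ whenever $g(w)$ is a coboundary in $\Kos_\lambda(C)$.

\medskip
\noindent\textit{Step 3: Points of $\Gamma$.}
Let $p=(\lambda,\mu)\in\Gamma$. The homomorphism in \ref{M3} extends to a homomorphism of dg algebras $\phi\colon\Kos_\lambda(C)\to\C$ with $\phi(\theta_j)=0$. Consider $\Phi=\phi\otimes1\colon X\to V^0$.

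If a homogeneous tensor $c\otimes v$ has degree $-1$, then $\deg c<0$, so $\phi(c)=0$. Also $\phi(d_\lambda c)=0$. By the Leibniz rule, $\Phi$ vanishes on coboundaries. It also vanishes on $(w_j-\mu_j)X$, while $\Phi(x_0)=v_0\neq0$. Consequently,
\begin{equation}\label{eq:nonsurj}
P(\lambda)x_0\notin\sum_j\bigl(T_j(\lambda)-\mu_j\bigr)E_\lambda.
\end{equation}

\medskip
\noindent\textit{Step 4: Points outside $\Gamma$.}
Let $p=(\lambda,\mu)\notin\Gamma$. By \ref{M2}, multiplication by a primitive of $1$ is a bounded contracting homotopy of $\Kos_p(B)$.

Let $M\subset\Kos_\lambda(B)$ be the subcomplex formed by the terms of negative degree and the cocycles of degree zero. The maps $\Kos_\lambda(B)\leftarrow M\to E_\lambda$ commute with the action of $w$. By Step~1 they are homotopy equivalences of Banach complexes, so their cones have bounded contracting homotopies. By \eqref{eq:nilp} and Lemma~\ref{lem:homotopy}, the same holds for the Koszul complexes of $w-\mu$ on these cones. Thus $\Kos(T(\lambda)-\mu;E_\lambda)$ is homotopy equivalent to $\Kos_p(B)$, and it has a bounded contracting homotopy $\eta$.

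Regard $\eta$ as a matrix of operators on $X$ which vanish on $\ker P(\lambda)$. For $p'=(\lambda',\mu')$ near $p$, let $\kappa'$ be the Koszul differential of $T(\lambda')-\mu'P(\lambda')$ on $X$, and put
\[
\eta'=P(\lambda')\eta P(\lambda'),\qquad u'=[\kappa',\eta']+1-P(\lambda').
\]
The operator $u'$ commutes with $\kappa'$ and $P(\lambda')$, and it equals $1$ at $p'=p$. Hence $(u')^{-1}\eta'$ is a contracting homotopy of $\Kos(T(\lambda')-\mu';E_{\lambda'})$ which is holomorphic in $p'$ near $p$.

\medskip
\noindent\textit{Step 5: Passage to Hilbert space.}
Cover $(D\times\C^k)\setminus\Gamma$ by countably many neighbourhoods as in Step~4. Apply Lemma~\ref{lem:hilbert} to $x_0$, to $P$ and the $T_j$, and to the matrix entries of the local contracting homotopies. We obtain a holomorphic Hilbert bundle $P(\lambda)H$ with commuting endomorphisms $T_j(\lambda)$.

Outside $\Gamma$, their Koszul complex still has a bounded contracting homotopy. On $\Gamma$ it is not exact, by \eqref{eq:nonsurj} and because $x_0\in H$. In particular the fibres are non-zero. Both properties persist after taking the Hilbert tensor product with $\ell^2$, as do the polynomial relations from Step~2. Theorem~\ref{thm:bungart} trivializes the resulting bundle.
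\end{proof}

\section{Single operators}\label{sec:scalar}

In this section $N=n+1$, the coordinates on $\C^N$ are $(z_1,\dots,z_n,w)$, and $\Omega\subset\DD^N$ is a pseudoconvex open set. We construct a model of the multifunction in Theorem~\ref{thm:resolvent}.

\subsection{Forms on a polydisc}

Let $\|\cdot\|_\infty$ be the supremum norm on the closed polydisc of radius $2$ in $\C^N$. Let $\cA$ be the separated completion of $\mathcal E$ for the seminorm $\|a\|_\infty+\|\db a\|_\infty$. It is a Banach dg algebra of continuous forms on this polydisc, and it contains the coordinates as cocycles.

\begin{lemma}\label{lem:ambient}
The algebra $\cA$ satisfies \ref{M1} over $\DD^n$.
\end{lemma}

\begin{proof}
We first work with smooth forms. Write $d_\lambda=d_1+\dots+d_n+\db_w$, where
\[
d_j=d\bar z_j\,\frac{\partial}{\partial\bar z_j}+(z_j-\lambda_j)\frac{\partial}{\partial\theta_j}.
\]
Fix $j$. Every $y\in\Kos_\lambda(\mathcal E)$ has a unique expression
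\[
y=\theta_ju+a+d\bar z_j\,\theta_j\,b+d\bar z_j\,c,
\]
where $u,a,b,c$ involve neither $\theta_j$ nor $d\bar z_j$. If $y$ has compact support in the variable $z_j$, put $\ell_jy=\theta_j\,\mathcal C_jb$, where $\mathcal C_j$ is the Cauchy transform in $z_j$. On such forms $\mathcal C_j$ inverts $\partial/\partial\bar z_j$ on both sides. Hence
\begin{equation}\label{eq:cauchy}
y-[d_j,\ell_j]y=a-(z_j-\lambda_j)\,\mathcal C_jb+d\bar z_j\,c.
\end{equation}

Define $\gamma_j$ and $\tau_j$ by \eqref{eq:tau}, with $p_j=\lambda_j$ and a fixed cut-off function which equals $1$ for $|z_j|\leq4/3$ and $0$ for $|z_j|\geq5/3$. Put
\[
h_jy=\gamma_jy+\ell_j(\tau_jy),\qquad\pi_j=1-[d_\lambda,h_j].
\]
The operator $h_j$ anticommutes with $\db_w$ and with $d_i$ for $i\neq j$. Therefore $\pi_jy$ is the expression \eqref{eq:cauchy} evaluated at $\tau_jy$. It follows that $h_j$ and $\pi_j$ are bounded for $\|\cdot\|_\infty$, uniformly in $\lambda\in\DD^n$. It also follows that $\pi_j$ annihilates every monomial which contains $\theta_j$ but not $d\bar z_j$.

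The $\pi_j$ are commuting chain maps. Set $\pi=\pi_1\cdots\pi_n$ and $h=\sum_j\pi_1\cdots\pi_{j-1}h_j$, so that
\[
[d_\lambda,h]=1-\pi.
\]
A monomial of negative degree contains some $\theta_j$ without $d\bar z_j$. Thus $\pi$ vanishes in negative degrees.

Finally, the identity $d_\lambda hy=y-\pi y-hd_\lambda y$ shows that $h$ is uniformly bounded for the norm of $\cA$, so it extends to $\Kos_\lambda(\cA)$. For smooth $y$, the vector $hy$ depends holomorphically on $\lambda$. Together with the uniform bound, this gives holomorphy in the operator norm.
\end{proof}

\subsection{The ideal of a pseudoconvex open set}

Let $\delta(x)$ be the Euclidean distance from $x\in\Omega$ to $\C^N\setminus\Omega$. Let $L^q$ be the Hilbert space of $(0,q)$-forms on $\Omega$ with norm
\[
\|u\|_\delta^2=\int_\Omega|u|^2\,\delta^{-2N-2}.
\]
Let $\db_{\min}$ be the closure in $L^\bullet$ of the operator $\db$ on smooth forms with compact support in $\Omega$.

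\begin{lemma}\label{lem:L2}
The complex $(L^\bullet,\db_{\min})$ has closed ranges and is exact in degrees $q\leq n$.
\end{lemma}

\begin{proof}
Under the pairing $\int u\wedge v$, the dual of $L^q$ is the space of $(N,N-q)$-forms which are square integrable for the weight $\delta^{2N+2}$. The transpose of $\db_{\min}$ is, up to sign, the distributional operator $\db$ with its maximal domain.

The function $-(2N+2)\log\delta$ is plurisubharmonic and $\Omega$ is bounded. By H\"ormander's theorem \cite[Theorem~4.4.2]{Hor}, every $\db$-closed $(N,r)$-form with $r\geq1$ in this dual space is $\db$ of a form in the same weighted space. The lemma follows from the closed range theorem.
\end{proof}

\begin{lemma}\label{lem:interior}
Let $u\in L^q$ be orthogonal to the range of $\db_{\min}$, and suppose that the distribution $\db u$ is bounded on $\Omega$. Then $u$ is continuous, and
\[
|u(x)|\leq c_N\,\delta(x)\bigl(\|u\|_\delta+\|\db u\|_\infty\bigr)\qquad(x\in\Omega).
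\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be the formal adjoint of $\db$ for the Euclidean metric. Orthogonality gives $\vartheta(\delta^{-2N-2}u)=0$. Since $\delta$ is $1$-Lipschitz, we get $\vartheta u=bu$ for a measurable matrix $b$ with $|b|\leq c/\delta$.

Put $r=\delta(x)/2$ and $\tilde u(y)=u(x+ry)$. On the unit ball,
\[
(\db+\vartheta)\tilde u=f+\tilde b\tilde u,\qquad|f|\leq r\|\db u\|_\infty,\qquad|\tilde b|\leq c.
\]
The operator $\db+\vartheta$ is elliptic with constant coefficients. Finitely many applications of the interior $L^p$ estimate and the Sobolev embedding show that $\tilde u$ is continuous, with
\[
|\tilde u(0)|\leq c'\bigl(\|\tilde u\|_{L^2}+\sup|f|\bigr).
\]
It remains to note that $\|\tilde u\|_{L^2}\leq r^{-N}(3r)^{N+1}\|u\|_\delta$.
\end{proof}

Let $I^q$ be the space of forms $u\in L^q$ in the domain of $\db_{\min}$ such that $u$ and $\db u$ are continuous and tend to zero at $\partial\Omega$. It is a Banach space with norm
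\[
\|u\|_I=\|u\|_\delta+\|\db u\|_\delta+\|u\|_\infty+\|\db u\|_\infty.
\]
On the domain of $\db_{\min}$, extension by zero commutes with $\db$. Mollification then shows that $I\subset\cA$. Multiplication by a smooth form $a$ preserves $I$, with $\|au\|_I\leq c\|a\|_{\cA}\|u\|_I$. Hence $I$ is a dg ideal of $\cA$, and a Banach $\cA$-module for its own norm.

\begin{proposition}\label{prop:ideal}
There is a bounded operator $s$ of degree $-1$ on $I$ such that $[\db,s]=1$ in degrees $\leq n$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^\bullet$ onto the range of $\db_{\min}$. For $f\in L^q$ with $q\geq1$, let $sf$ be the solution of $\db_{\min}u=\Pi f$ which is orthogonal to $\ker\db_{\min}$. Put $s=0$ on $L^0$. By Lemma~\ref{lem:L2}, the operator $s$ is bounded on $L^\bullet$, and
\begin{equation}\label{eq:L2homotopy}
\db sf=f-s\db f\qquad(f\in I^q,\ q\leq n).
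\end{equation}

We prove by descending induction on $q$ that $s\colon I^q\to I^{q-1}$ is well defined and bounded. By Lemma~\ref{lem:interior} applied to $sf$, it suffices to show that $\Pi f=\db sf$ is continuous, tends to zero at $\partial\Omega$, and satisfies $\|\Pi f\|_\infty\leq c\|f\|_I$. For $q=N$, this follows from Lemma~\ref{lem:interior} applied to the top degree form $f-\Pi f$. For $q\leq n$, it follows from \eqref{eq:L2homotopy} and the induction hypothesis.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:resolvent} and~\ref{thm:scalar}}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Adjoin to $\cA$ an exterior generator $e$ of degree $-1$ with $de=1$, and consider the subalgebra
\[
C=\cA\oplus eI,\qquad\|a+eu\|=\|a\|_{\cA}+\|u\|_I.
\]
It is a Banach dg algebra. By Theorem~\ref{thm:criterion}, it suffices to show that $C$ is a model of the multifunction on $\DD^n$ with graph
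\[
\Gamma=\bigl(\DD^n\times\{|w|\leq2\}\bigr)\setminus\Omega.
\]

We have $\Kos_\lambda(C)=\Kos_\lambda(\cA)\oplus e\Kos_\lambda(I)$, with $d_\lambda(x+ey)=d_\lambda x+y-e\,d_\lambda y$. Let $h$ and $s$ be given by Lemma~\ref{lem:ambient} and Proposition~\ref{prop:ideal}, and put $\tilde h(x+ey)=hx-e\,sy$. Then
\[
[d_\lambda,\tilde h](x+ey)=[d_\lambda,h]x+(h-s)y+e\,[d_\lambda,s]y.
\]
Suppose that $x+ey$ has negative degree. Then $[d_\lambda,h]x=x$. Moreover $\deg y\leq0$, and there are only $n$ Koszul generators, so the coefficients of $y$ are forms of degree at most $n$. By \eqref{eq:nilp}, the operator $[d_\lambda,s]$ is unipotent on such elements. Thus, in negative degrees, $[d_\lambda,\tilde h]$ is triangular and has a holomorphic, uniformly bounded inverse. Lemma~\ref{lem:homotopy} gives \ref{M1}.

Let $p=(\lambda,\mu)\notin\Gamma$. If $|\mu|>2$, then $w-\mu$ is an invertible cocycle of $\cA$, and $1$ is a coboundary in $\Kos_p(C)$. Otherwise $p\in\Omega$. Lemma~\ref{lem:cutoff} gives $\gamma\in\Kos_p(\cA)$ and a cocycle $\tau\in\Kos_p(I)$ such that $1-\tau$ is the coboundary of $\gamma$. Then $1$ is the coboundary of $\gamma+e\tau$. This proves \ref{M2}.

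Finally, let $p\in\Gamma$. Send $a+eu$ to the value at $p$ of the degree zero component of $a$. This map is multiplicative, and it annihilates coboundaries because the functions in $I^0$ vanish at $p$. This proves \ref{M3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Spectra are analytic by Theorem~\ref{thm:slod}. Conversely, let $K$ be analytic, with graph $\Gamma$. After rescaling, we may assume that $D\subset\DD^n$ and $K(z)\subset\{|w|\leq1/2\}$. The open set $\Omega=(D\times\DD)\setminus\Gamma$ is pseudoconvex. Theorem~\ref{thm:resolvent} gives a holomorphic family $T$ with
\[
\sigma(T(z))=K(z)\cup\{1\leq|w|\leq2\}\qquad(z\in D).
\]
The Riesz projection $P(z)$ for the circle $|w|=3/4$ is holomorphic on $D$, and the restriction of $T(z)$ to its range has spectrum $K(z)$. Take the Hilbert tensor product with $\ell^2$ and apply Theorem~\ref{thm:bungart}.
\end{proof}

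\section{Finite covers}\label{sec:finite}

In this section $\Gamma$ is as in Theorem~\ref{thm:finite}. The projection $\Gamma\to D$ is finite, since its fibres are compact analytic subsets of $\C^k$.

\subsection{Setup}

We work near the point $0\in D$, and we shrink $D$ to a small ball about $0$. Let $Y\to\Gamma$ be a projective resolution of singularities, and let $f\colon Y\to D$ be the induced proper map.

The Grauert--Riemenschneider theorem, in its analytic form \cite{GR,Tak}, gives $R^qf_*\omega_Y=0$ for $q>0$. Since $D$ is Stein, $H^q(Y,\omega_Y)=0$ for $q>0$. Serre duality \cite{Ser} then gives
\begin{equation}\label{eq:GR}
H^q_c(Y,\OO_Y)=0\qquad(q<n).
\end{equation}

Fix an integer $m>n$. Let $\cW^q$ be the sheaf of $(0,q)$-forms $u$ on $Y$ such that $u$ and $\db u$ are locally of Sobolev class $W^{m,2}$. Then $\cW^\bullet$ is a fine resolution of $\OO_Y$. Since $m>n$, it is a sheaf of dg algebras of continuous forms.

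Choose concentric balls $D'\Subset D''\Subset D$ and put $U=f^{-1}(D')$. Let $C$ be the image of the restriction map $\cW^\bullet(Y)\to\cW^\bullet(U)$. The sections of $\cW^\bullet$ supported in the compact set $f^{-1}(\overline{D''})$ form a Hilbert space with bounded product and differential, and $C$ is its quotient by a closed dg ideal. Thus $C$ is a Banach dg algebra whose terms are Hilbert spaces. It contains the pullbacks of $z$ and $w$ as cocycles.

\begin{lemma}\label{lem:fredholm}
The cohomology of $\Kos_0(C)$ is finite-dimensional and vanishes in negative degrees.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $\cW^\bullet(Y)\to C$. By Lemma~\ref{lem:cutoff}, pulled back along $f$, the unit of $\Kos_0(\cW^\bullet(Y))$ is cohomologous to a cocycle supported in $U$. This cocycle annihilates the dg ideal $\Kos_0(J)$, which is therefore exact. Hence
\[
H^i(\Kos_0(C))\cong\mathbb H^i\bigl(Y,\Kos(z;\OO_Y)\bigr).
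\]
The cohomology sheaves of $\Kos(z;\OO_Y)$ are coherent and supported on the compact set $f^{-1}(0)$. So the right-hand side is finite-dimensional, and it agrees with the hypercohomology with compact supports. The complex $\Kos(z;\OO_Y)$ consists of free sheaves in degrees $-n,\dots,0$. By \eqref{eq:GR}, its hypercohomology with compact supports vanishes in negative degrees.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

We check that $C$ is a model of $K$ over a small ball about $0$.

By Lemma~\ref{lem:fredholm}, the differential $d_0$ has closed range. Since the terms are Hilbert spaces, there is a bounded operator $h$ with $[d_0,h]=1$ in negative degrees. For $\lambda$ in a small ball contained in $D'$, the operator $[d_\lambda,h]$ is then invertible in negative degrees, with uniformly bounded inverse. Lemma~\ref{lem:homotopy} gives \ref{M1}.

If $p\notin\Gamma$, apply Lemma~\ref{lem:cutoff} to a neighbourhood of $p$ disjoint from $\Gamma$, and pull back to $Y$. The pullback of $\tau$ vanishes, which gives \ref{M2}. If $p\in\Gamma$, evaluation at a point of $U$ above $p$ gives \ref{M3}.

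Finally, let $g\in\OO(D)[w]$ vanish on $\Gamma$. On the ball $D$ we can write
\[
g(\lambda,w)-g(z,w)=\sum_j(z_j-\lambda_j)g_j(z,w),\qquad g_j\in\OO(D)[w].
\]
Since $g(z,w)=0$ in $C$, the element $g(\lambda,w)$ is the coboundary of $\sum_j\theta_jg_j$. Both assertions now follow from Theorem~\ref{thm:criterion}.\qed

\section{The counterexample}\label{sec:counter}

We first construct a multifunction of two variables whose graph has two ends that cannot be separated. We then place rescaled copies of it near one point.

\subsection{A multifunction with two ends}

On $\C^2$ we use the norms
\[
|w|=\max(|w_1|,|w_2|),\qquad\|w\|=\max(|w_1+w_2|,|w_1-w_2|).
\]
They satisfy $|w|\leq\|w\|$. For $z\in\C^2$, define
\[
G(z)=\bigl\{w\in\C^2\bigm|1\leq\min(|z-w|,\|w\|)\leq2\bigr\}.
\]
The minimum vanishes at $w=0$ and tends to infinity with $w$, so $G(z)\neq\emptyset$. The graph is closed, and $|w|\leq|z|+2$ on it. Hence $G$ is a multifunction.

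\begin{lemma}\label{lem:selection}
Every point of the graph of $G$ lies on a local complex affine selection of $G$.
\end{lemma}

\begin{proof}
Let $(z,w)$ be a point of the graph. If $\|w\|\leq2$ and $|z-w|>1$, keep $w$ constant. If $|z-w|\leq2$ and $\|w\|>1$, keep $z-w$ constant.

In the only remaining case, $|z-w|=\|w\|=1$. Choose an index $i$ and a sign such that $|z_i-w_i|=|w_1\pm w_2|=1$, and keep $z_i-w_i$ and $w_1\pm w_2$ constant. This determines $w$ as an affine function of $z$. Along it, both norms stay in $[1,2]$ near the given point.
\end{proof}

\subsection{A Hartogs obstruction}

\begin{proposition}\label{prop:hartogs}
Let $\Delta=\{|z|<6\}\subset\C^2$. Let $T=(T_1,T_2)$ be a holomorphic family of commuting pairs on a Banach space $X$, parametrized by $\Delta$, and let $P$ be a holomorphic family of idempotents commuting with $T$. Then $\sigma(T(z)|_{P(z)X})\neq G(z)$ for some $z\in\Delta$.
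\end{proposition}

\begin{proof}
Suppose that equality holds on all of $\Delta$. Write $G=G'\cup G''$, where $G'$ is the part with $\|w\|\leq2$ and $G''$ is the part with $|z-w|\leq2$.

If $|z_i|>4$, then $|w_i|\leq2$ on $G'(z)$ and $|w_i|\geq|z_i|-2>2$ on $G''(z)$. On this region let $Q_i(z)$ be the Riesz projection of $T_i(z)|_{P(z)X}$ for the part of its spectrum in the closed disc of radius $2$, extended by zero on $\ker P(z)$. It is holomorphic in $z$. The spectrum of $T$ on $Q_iX$ is $G'$, and its spectrum on $(P-Q_i)X$ is $G''$.

Where both $Q_1$ and $Q_2$ are defined, they commute. The spectrum of $T$ on the range of $Q_1(P-Q_2)$ or of $Q_2(P-Q_1)$ lies in $G'\cap G''=\emptyset$. These two idempotents therefore vanish, and $Q_1=Q_2$. We obtain a holomorphic family of idempotents $Q$ on the shell $4<|z|<6$. It is non-zero there, since $G'(z)$ contains every $w$ with $\|w\|=1$.

By Hartogs' theorem, $Q$ extends holomorphically to $\Delta$. The identities $Q^2=Q$, $QP=PQ=Q$ and $QT_i=T_iQ$ persist, and $Q(0)\neq0$ because $\Delta$ is connected. The spectral radius of $T_iQ$ is plurisubharmonic \cite{Ves} and is at most $2$ on the shell. Hence it is at most $2$ on $\Delta$, and
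\[
\sigma(T(z)|_{Q(z)X})\subset G(z)\cap\{|w|\leq2\}\qquad(z\in\Delta).
\]

Consider the commuting pair $T_i'=T_iQ+10(1-Q)$ on $X$, and let $\Gamma'$ be the graph of its spectrum. This spectrum is the set on the left above, together with at most the point $(10,10)$. The function $a=z-w$ thus has the following properties on $\Gamma'$:
\begin{itemize}
\item $|a|\geq1$ over $|z|\leq5$;
\item $|a|\geq3$ over $|z|=5$;
\item $|a(p)|\leq2$ at some point $p$ over $z=0$.
\end{itemize}
Let $L\subset\C^4$ be the hyperplane on which $a\in\C\,a(p)$, and write $a=t\,a(p)$ on $L$. The function $1/t$ is holomorphic near the compact set $F=\Gamma'\cap L\cap\{|z|\leq5\}$. It equals $1$ at $p$, and it has modulus at most $2/3$ on the boundary of $F$ in $\Gamma'\cap L$. This contradicts Theorem~\ref{thm:slod}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

First let $n=k=2$. For $z\in\DD^2$, put
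\[
K(z)=\{0\}\cup\bigcup_{m\geq1}\Bigl((2^{-m},0)+\frac{2^{-m-3}}{m+2}\,G(mz)\Bigr).
\]
The $m$th piece lies within distance $2^{-m-3}$ of $(2^{-m},0)$. Hence the graph $\Gamma$ is bounded and closed in $\DD^2\times\C^2$. Assertion (i) follows from Lemma~\ref{lem:selection} and the zero selection.

We check that (i) implies analyticity. Let $L$ be an affine subspace of codimension $n-1$. By (i), every point of $\Gamma\cap L$ is the centre of an affine disc contained in $\Gamma\cap L$. Suppose that $|g|$ attains its maximum on a compact set $F\subset\Gamma\cap L$ only at relatively interior points. By the maximum principle on discs, the compact set of maximum points contains an affine disc centred at each of its points. This is impossible at a point of largest Euclidean norm. Thus $K$ is analytic.

Suppose now that $K=\sigma(T)$ on a neighbourhood of $0$. Choose $m$ so large that this neighbourhood contains $\{|z|<6/m\}$. The Riesz projection of $T_1$ for the circle with centre $2^{-m}$ and radius $2^{-m-2}$ is holomorphic and commutes with $T$. The spectrum of $T$ on its range is the $m$th piece of $K$. After rescaling $z$ and making an affine change of $T$, this contradicts Proposition~\ref{prop:hartogs}. This proves (ii).

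For general $n,k\geq2$, take the multifunction $z\mapsto K(z_1,z_2)\times\{0\}$. It satisfies (i), so it is analytic by the same argument. A realization of it would give a realization of $K$, by restricting to the plane $z_3=\dots=z_n=0$ and keeping the first two operators.\qed

\end{document}
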